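\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Relative sizes of iterated sumsets via binary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kravitz proved that every sufficiently large abelian group has finite subsets $A_1,\ldots,A_n$ whose $h$-fold sumsets are ordered by size in any prescribed way for each $1\le h\le H$. We give a short, self-contained proof. A single construction, based on blocks of binary digits, works in all groups and needs no structure theory.
\end{abstract}

\maketitle

\section{Introduction}

Given a subset $A$ of an abelian group, write
$$hA:=\{a_1+\cdots+a_h: a_1,\ldots,a_h\in A\}$$
for its \emph{$h$-fold sumset}, with $0A:=\{0\}$. Nathanson~\cite{nathanson} asked how freely the ranking of the numbers $|hA_1|,\ldots,|hA_n|$ can change with $h$ when $A_1,\ldots,A_n$ are finite sets of integers. Kravitz~\cite[Theorem 1.1]{kravitz} showed that any finite list of rankings can occur, and that the integers can be replaced by any large enough abelian group. Our purpose is to give a simpler proof of his theorem, which we state with an explicit threshold.

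\begin{theorem}\label{thm:main}
Let $n,H\in\mathbb N$, and put $L:=2(H+1)4^Hn$. Let $G$ be an abelian group, finite or infinite, with at least $2^L$ elements. Then for any permutations $\sigma_1,\ldots,\sigma_H\in\mathfrak S_n$ there are finite sets $A_1,\ldots,A_n\subseteq G$ such that
$$|hA_k|<|hA_{k'}|\quad\text{whenever}\quad\sigma_h(k)<\sigma_h(k'),$$
for every $1\le h\le H$.
\end{theorem}

Kravitz's proof uses the structure theorem for finitely generated abelian groups to reduce to $\mathbb Z$ and $(\mathbb Z/p\mathbb Z)^N$. It then designs separate building blocks for these two cases, combines them in large Cartesian products, and returns from $\mathbb Z^t$ to $\mathbb Z$ by a Freiman homomorphism. Fox, Kravitz, and Zhang~\cite{FKZ} later showed that even the differences $|hA_k|-|hA_{k'}|$ can be prescribed. They use the same reduction, followed by two separate constructions, each of which leads to a triangular linear system. P\'eringuey and de Roton~\cite{PR} independently treated two sets of integers along an unprescribed sequence of values of $h$.

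The proof below works directly in $G$. It uses no reduction to special groups, Cartesian products, Freiman homomorphisms, or linear systems.

\subsection{Proof strategy and paper outline}
The idea is easiest to see in $\mathbb Z$. Cut the first several binary places into $H$ consecutive blocks, ending at places $t_1<\cdots<t_H$, with each block much shorter than the one before. Let $A$ consist of the nonnegative integers whose nonzero digits all lie in one block. With $h$ summands we can fill in the first $h$ blocks arbitrarily, and using later blocks instead only yields fewer sums. So $|hA|$ equals $2^{t_h}$ up to a bounded factor. Thus each sumset size is governed by its own parameter, and moving the $h$-th cut slightly determines the ranking of the $h$-fold sumsets.

To run this argument in $G$, we need a substitute for the powers of $2$. We obtain one by repeatedly doubling an element, and starting again with a new element whenever the subset sums form a subgroup.

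Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:comparison} discusses related constructions.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Reduction to two propositions}
Given $y_1,\ldots,y_L\in G$ and $0\le a\le b\le L$, consider the sets of subset sums
$$S(a,b):=\{0,y_{a+1}\}+\cdots+\{0,y_b\}\qquad\text{and}\qquad Q_b:=S(0,b),$$
where $S(a,a):=\{0\}$. Note that $|S(a,b)|\le 2^{b-a}$, and that enlarging the range of indices can only enlarge the set. Call $y_1,\ldots,y_L$ a \emph{digit sequence} if, for all $0\le i,j\le L$ and all integers $h\ge1$ and $m\ge0$,
\begin{align}
|hQ_i|&\le h|Q_i|,\label{eq:small}\\
|Q_j|&\ge 2^m|Q_i|\quad\text{whenever }j\ge i+2m.\label{eq:growth}
\end{align}
The model is $y_i=2^{i-1}\in\mathbb Z$, for which $Q_i=\{0,1,\ldots,2^i-1\}$.

\begin{proposition}\label{prop:digits}
For every $L\in\mathbb N$, every abelian group with at least $2^L$ elements contains a digit sequence of length $L$.
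\end{proposition}

\begin{proposition}\label{prop:estimate}
Let $y_1,\ldots,y_L$ be a digit sequence, and let $0=t_0\le t_1\le\cdots\le t_H\le L$ be integers with $L-t_{h-1}\ge 3(L-t_h)$ for $1\le h\le H$. Then the set
$$A:=S(t_0,t_1)\cup S(t_1,t_2)\cup\cdots\cup S(t_{H-1},t_H)$$
satisfies
$$|Q_{t_h}|\le|hA|\le 2^h|Q_{t_h}|\qquad\text{for }0\le h\le H.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Propositions~\ref{prop:digits} and~\ref{prop:estimate}]
Fix a digit sequence of length $L$ in $G$. For $1\le k\le n$ and $0\le h\le H$, put
$$t_h(k):=L-2(H+1)\left(4^{H-h}n-\sigma_h(k)\right),$$
where $\sigma_0(k):=0$. Then $t_0(k)=0$, and for $1\le h\le H$ we have
$$4^{H-h+1}n-\sigma_{h-1}(k)\ge 3\cdot4^{H-h}n\ge 3\left(4^{H-h}n-\sigma_h(k)\right)\ge0.$$
So Proposition~\ref{prop:estimate} applies to $t_0(k),\ldots,t_H(k)$; let $A_k$ be the resulting set. If $\sigma_h(k)<\sigma_h(k')$, then $t_h(k')\ge t_h(k)+2(H+1)$, and \eqref{eq:growth} gives
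\[
|hA_k|\le 2^h|Q_{t_h(k)}|<2^{H+1}|Q_{t_h(k)}|\le|Q_{t_h(k')}|\le|hA_{k'}|.\qedhere
\]
\end{proof}

\subsection{Finding digits}

\begin{proof}[Proof of Proposition~\ref{prop:digits}]
Choose $y_1,\ldots,y_L$ in turn. If $Q_{i-1}$ is a subgroup (as $Q_0=\{0\}$ is), let $y_i$ be any element outside it; one exists because $|Q_{i-1}|<2^L$. Otherwise, let $y_i:=2y_{i-1}$.

Fix $1\le i\le L$. Let $a<i$ be the largest index for which $K:=Q_a$ is a subgroup, and put $x:=y_{a+1}$ and $\ell:=2^{i-a}$. The terms $y_{a+1},\ldots,y_i$ are $x,2x,4x,\ldots,(\ell/2)x$, so
$$Q_i=K+\{0,x,2x,\ldots,(\ell-1)x\}.$$
Hence $hQ_i$ is covered by the $h$ translates $Q_i+s\ell x$ with $0\le s<h$. This proves \eqref{eq:small}, the case $i=0$ being trivial.

If the $\ell$ cosets $K,K+x,\ldots,K+(\ell-1)x$ are distinct, then $|Q_i|=2|Q_{i-1}|$, since $Q_{i-1}$ is the union of the first half of them. If they are not distinct, then $x$ has order less than $\ell$ modulo $K$, so $Q_i=K+\langle x\rangle$ is a subgroup. In that case (if $i<L$) we chose $y_{i+1}\notin Q_i$, so $|Q_{i+1}|=2|Q_i|$. Thus at least one of any two consecutive steps in the chain $Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_L$ doubles the size, which proves \eqref{eq:growth}.
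\end{proof}

\subsection{The main estimate}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
The lower bound holds because
$$Q_{t_h}=S(t_0,t_1)+\cdots+S(t_{h-1},t_h)\subseteq hA.$$
For the upper bound we induct on $h$, the case $h=0$ being trivial. Let $1\le h\le H$. Since $A\subseteq Q_{t_h}\cup S(t_h,L)$, a sum of $h$ elements of $A$ either has all of its summands in $Q_{t_h}$ or has a summand in $S(t_h,L)$. That is,
$$hA\subseteq hQ_{t_h}\cup\bigl(S(t_h,L)+(h-1)A\bigr).$$
The hypothesis on the cuts rearranges to $t_h\ge t_{h-1}+2(L-t_h)$, so \eqref{eq:growth} gives $2^{L-t_h}|Q_{t_{h-1}}|\le|Q_{t_h}|$. Together with \eqref{eq:small} and the induction hypothesis, this yields
\[
|hA|\le h|Q_{t_h}|+2^{L-t_h}\cdot2^{h-1}|Q_{t_{h-1}}|\le\left(h+2^{h-1}\right)|Q_{t_h}|\le2^h|Q_{t_h}|.\qedhere
\]
\end{proof}

\section{Comparison with earlier constructions}\label{sec:comparison}

The closest earlier construction is Kravitz's alternative one in~\cite[Section 4]{kravitz}, which also estimates the sumsets of a union of arithmetic progressions at different scales up to constant factors. There the progressions have equal lengths, and the ranking changes as they merge. That argument applies in $\mathbb Z$ and along a rapidly growing sequence of values of $h$. Our blocks have very unequal sizes, so each additional summand brings in one more block. This is what gives control at consecutive values of $h$.

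Both of our ingredients have classical antecedents. Taking a union of sets supported on disjoint groups of digits is the standard way to build thin additive bases; see Rohrbach~\cite{rohrbach} and St\"ohr~\cite{stohr}, and Jia~\cite{jia} for thin bases in finite abelian groups. The sets $Q_i$ are arithmetic progressions of cosets, akin to the initial segments that Eliahou, Kervaire, and Plagne~\cite{EKP} use to obtain small sumsets in finite abelian groups. The proof above does not rely on any result from these papers.

Because our estimates lose constant factors, they do not recover the extension to prescribed ties and a prescribed limiting order in $\mathbb Z$ from~\cite[Theorem 1.2]{kravitz}, or the exact differences from~\cite{FKZ}. The sets of integers in~\cite{FKZ} are also much smaller than ours. Theorem~\ref{thm:main} needs only inequalities, and giving up exact counts is what allows one argument to cover every group.

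\begin{thebibliography}{9}

\bibitem{EKP}
S. Eliahou, M. Kervaire, and A. Plagne, Optimally small sumsets in finite abelian groups. \emph{J. Number Theory} \textbf{101} (2003), 338--348.

\bibitem{FKZ}
J. Fox, N. Kravitz, and S. Zhang, Finer control on relative sizes of iterated sumsets. \emph{Electron. J. Combin.} \textbf{33}(1) (2026), \#P1.56. arXiv:2506.05691.

\bibitem{jia}
X.-D. Jia, Thin bases for finite abelian groups. \emph{J. Number Theory} \textbf{36} (1990), 254--256.

\bibitem{kravitz}
N. Kravitz, Relative sizes of iterated sumsets. \emph{J. Number Theory} \textbf{272} (2025), 113--128. arXiv:2412.18598.

\bibitem{nathanson}
M. B. Nathanson, Inverse problems for sumset sizes of finite sets of integers. \emph{Fibonacci Quart.}, to appear.

\bibitem{PR}
P. P\'eringuey and A. de Roton, A note on iterated sumsets races. Preprint (2025), arXiv:2505.11233.

\bibitem{rohrbach}
H. Rohrbach, Ein Beitrag zur additiven Zahlentheorie. \emph{Math. Z.} \textbf{42} (1937), 1--30.

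\bibitem{stohr}
A. St\"ohr, Eine Basis $h$-ter Ordnung f\"ur die Menge aller nat\"urlichen Zahlen. \emph{Math. Z.} \textbf{42} (1937), 739--743.

\end{thebibliography}

\end{document}
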